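\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title{\textbf{Arbitrarily coupled higher-order}\\
\textbf{nonlinear Schr\"{o}dinger equations:}\\
\textbf{a complete integrability criterion}\\
\textbf{via wave resonances}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A necessary and sufficient condition of integrability is proved for any number of higher-order nonlinear Schr\"{o}dinger equations with arbitrary third-order dispersion laws and arbitrary cubic couplings containing at most one derivative. One nondegenerate symmetry of order at least six implies a Lax pair and an infinite hierarchy, and the bound six is sharp. For incoherent coupling, all integrable cases are listed explicitly.
\end{abstract}

\section{Introduction}

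We determine which systems of the form
\begin{equation}
u^j_t=\omega_j(\partial_x)u^j+F^j(u,u_x),\qquad
\omega_j(p)=h_j(p-\sigma_j)^3+\nu_jp+\mu_j,
\label{sys}
\end{equation}
are integrable. Here $u=(u^j)$ takes values in a complex space $V$ of any finite dimension, all coefficients are constant, $h_j\neq0$, and $F^j$ is an arbitrary linear combination of the monomials $u^ku^lu^m_x$ and $u^ku^lu^m$. Every cubic polynomial has a unique representation of the form $\omega_j$. When complex conjugate fields are counted as independent, (\ref{sys}) contains the symmetric two-field system of Sakovich and Tsuchida \cite{ST1}, together with its extensions by more fields, unequal dispersions, and nonsymmetric or coherent couplings.

By a symmetry we mean a flow $u_\tau=K$ commuting with (\ref{sys}), where $K$ is a formal power series in $u,u_x,\ldots$ whose homogeneous terms are differential polynomials with constant coefficients. This covers all symmetries which are smooth near $u=0$ and free of explicit $x,t$. A symmetry is \emph{nondegenerate of order $n$} if its linear part is $\Omega(\partial_x)u$, where $\Omega$ is a matrix polynomial of degree $n$ with an invertible leading coefficient. Some such requirement is needed, because any system acquires higher symmetries when a separate linear equation is adjoined to it.

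There is a unique way to write
\[
F=3\{u,u,u_x\}+C(u),\qquad \{y,z,w\}=\{w,z,y\},
\]
with a trilinear product on $V$. Indeed, the derivative terms of $F$ prescribe $B(y,z;w)=\{y,z,w\}+\{z,y,w\}$, and then $2\{y,z,w\}=B(y,z;w)+B(w,z;y)-B(y,w;z)$. Put $\sigma=\mathrm{diag}(\sigma_j)$, and define a totally symmetric trilinear map $G$ and operators on $V$ by
\begin{equation}
\begin{gathered}
G(u,u,u)=C(u)+3\{u,u,\sigma u\},\qquad G(y,z)=G(y,z,\cdot\,),\\
L(y,z)=\{y,z,\cdot\,\},\qquad M_\zeta(y,z)=L(y,z)+\zeta^{-1}G(y,z).
\end{gathered}
\label{def}
\end{equation}

\begin{theorem}\label{main}
The system (\ref{sys}) has a nondegenerate symmetry of some order $n\geq6$ if and only if the following two conditions hold. First,
\begin{equation}
\begin{gathered}
h_j=h_k=h_l=h_m,\qquad \nu_j=\nu_k=\nu_l=\nu_m,\\
\sigma_j=\sigma_k+\sigma_l+\sigma_m,\qquad \mu_j=\mu_k+\mu_l+\mu_m
\end{gathered}
\label{bal}
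\end{equation}
whenever $u^ku^lu^m_x$ or $u^ku^lu^m$ occurs in $F^j$. Second,
\begin{equation}
\begin{split}
[M_\zeta(y_1,y_2),M_\zeta(y_3,y_4)]={}&M_\zeta\bigl(M_\zeta(y_1,y_2)y_3,\,y_4\bigr)\\
&-M_\zeta\bigl(y_3,\,M_{-\zeta}(y_2,y_1)y_4\bigr)
\end{split}
\label{jor}
\end{equation}
for all $y_i\in V$ and all $\zeta\neq0$. Under these conditions, the system has a Lax pair and commuting nondegenerate polynomial symmetries of all odd orders.
\end{theorem}

The identity (\ref{jor}) says that the two products $\{y,z,w\}\pm\zeta^{-1}G(y,z,w)$ form a Jordan pair \cite{Loos} for every $\zeta$. The case $\omega_j=p^3$, $C=0$, with a symmetry of order five, is due to Svinolupov \cite{Svi} and to Shestakov and Sokolov \cite{ShS}.

The necessity of (\ref{bal}) and (\ref{jor}) is proved in Section \ref{resan}, and their sufficiency in Section \ref{laxhi}. In Section \ref{incoh}, we solve these conditions for any number of incoherently coupled fields. Section \ref{concl} shows that $n\geq6$ cannot be relaxed and compares the results with the literature.

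\section{Resonance analysis\label{resan}}

We use the symbolic method \cite{SW} and the idea of Zakharov and Schulman \cite{ZS} that integrability makes scattering amplitudes vanish on nondegenerate resonances.

Let $K=K_0+\Omega(\partial_x)u+K_2+K_3+\ldots$ be a nondegenerate symmetry of order $n\geq6$, where $K_m$ has degree $m$. Since (\ref{sys}) is odd in $u$, we may discard the terms of even degree. In degree one, the commutation condition says that $\Omega(p)$ commutes with $\omega(p)=\mathrm{diag}(\omega_j(p))$. Hence $\Omega$ preserves each \emph{block}, i.e.\ each coordinate subspace formed by all the components with the same polynomial $\omega_j$. The eigenvalues $\lambda(p)$ of $\Omega(p)$ are algebraic functions, and each of their branches has a Puiseux expansion
\begin{equation}
\lambda(p)=cp^n+\ldots,\qquad c\neq0,\qquad p\to\infty .
\label{gro}
\end{equation}

We identify a $V$-valued differential polynomial $X$ of degree $m$ with its symbol. This is the coefficient of $\varepsilon_1\cdots\varepsilon_me^{p_0x}$ in the value of $X$ at $u=\sum\varepsilon_iy_ie^{p_ix}$, where $y_i\in V$ and $p_0=p_1+\ldots+p_m$. We write $p_{ij}=p_i+p_j$ and
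\[
(\Delta_\Omega X)(y_1,\ldots,y_m)=\Omega(p_0)X(y_1,\ldots,y_m)-\sum_{i=1}^mX(y_1,\ldots,\Omega(p_i)y_i,\ldots,y_m),
\]
and define $\Delta_\omega$ in the same way. For cubic $X$ and $Z$, let $X\circ Z$ be the Fr\'{e}chet derivative of $X$ along $Z$. Its symbol is the sum, over the ten triples $\{i,j,k\}\subset\{1,\ldots,5\}$, of $X(Z(y_i,y_j,y_k),y_l,y_m)$, where $l,m$ are the remaining indices and the first argument carries the wave number $p_i+p_j+p_k$. These operations extend to rational symbols. The operators $\Delta_\omega$ and $\Delta_\Omega$ commute, and both are derivations of $\circ$. In degrees three and five, the commutation condition reads
\begin{equation}
\Delta_\omega K_3=\Delta_\Omega F,\qquad \Delta_\omega K_5=K_3\circ F-F\circ K_3 .
\label{hom}
\end{equation}

\paragraph{Four waves.}
Choose blocks for the value and for the three arguments so that the corresponding component of $F$ is nonzero, and denote their dispersion laws by $\omega_0,\ldots,\omega_3$. On this component, $\Delta_\omega$ is multiplication by the cubic polynomial
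\begin{equation}
\omega_0(p_0)-\omega_1(p_1)-\omega_2(p_2)-\omega_3(p_3).
\label{cub}
\end{equation}
The operator $\Delta_\Omega$ is a sum of four commuting operators, so its eigenvalues are $\lambda_0(p_0)-\lambda_1(p_1)-\lambda_2(p_2)-\lambda_3(p_3)$, where the $\lambda_i$ are eigenvalues of $\Omega$.

We claim that (\ref{cub}) is a product of linear factors. Suppose that it has an irreducible factor of degree two or three, and let $\Sigma$ be the zero surface of this factor. The symbol of $F$ has degree at most one, so it does not vanish identically on $\Sigma$. By (\ref{hom}), $\det\Delta_\Omega=0$ on $\Sigma$.

Put $P_i=\omega_i'(p_i)$. Our factor is simple, so the tangent plane at a generic point of $\Sigma$ is given by the two independent equations
\begin{equation}
dp_0=dp_1+dp_2+dp_3,\qquad P_0\,dp_0=P_1\,dp_1+P_2\,dp_2+P_3\,dp_3 .
\label{tan}
\end{equation}
Let $\{i,j,l,m\}=\{0,1,2,3\}$. By (\ref{tan}), $dp_i\wedge dp_j\equiv0$ on $\Sigma$ if and only if $P_l\equiv P_m$. If $P_l\equiv P_m$, then $p_l$ and $p_m$ are functionally dependent, and therefore $P_i\equiv P_j$ as well. Then $\Sigma$ is the product of a curve in the $(p_i,p_j)$-plane and a curve in the $(p_l,p_m)$-plane. The variables in $p_0=p_1+p_2+p_3$ separate, so $\Sigma$ is a plane, contrary to our assumption. Thus, at a generic point of $\Sigma$, the $P_i$ are distinct and the $dp_i$ are pairwise independent.

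Near such a point we have $\lambda_0(p_0)=\lambda_1(p_1)+\lambda_2(p_2)+\lambda_3(p_3)$ for some holomorphic branches. The differential of this relation is a combination of (\ref{tan}). With $Q_i=\lambda_i'(p_i)$, this gives
\begin{equation}
Q_i=\xi_1P_i+\xi_0,\qquad (Q_i'-\xi_1P_i')\,dp_i=P_i\,d\xi_1+d\xi_0,\qquad i=0,\ldots,3,
\label{col}
\end{equation}
where $\xi_0,\xi_1$ are holomorphic functions on $\Sigma$. None of the factors $Q_i'-\xi_1P_i'$ vanishes identically. Otherwise $\xi_1=\lambda_i''/\omega_i''$ would be a function of $p_i$, nonconstant by (\ref{gro}), and for $j\neq i$ the relation $(Q_j'-\xi_1P_j')\,dp_j=(P_j-P_i)\,d\xi_1$ would make $dp_j$ proportional to $dp_i$. Consequently, at a generic point, $\xi_0,\xi_1$ are local coordinates on $\Sigma$, and the four plane curves $\Gamma_i:p\mapsto(\omega_i'(p),\lambda_i'(p))$ cross the line $Q=\xi_1P+\xi_0$ transversally at distinct points.

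We now apply the converse of Abel's theorem \cite{Gri,PP}, which for four curves goes back to Lie. It states the following. \emph{Let four germs of smooth analytic plane curves cross a line transversally at distinct points and carry nonzero holomorphic 1-forms. Pull the forms back to the space of nearby lines by the intersection maps. If the sum of the pullbacks is zero, then the germs lie on an algebraic curve of degree four, and the forms are restrictions of a rational 1-form on that curve.}

By (\ref{tan}), the hypothesis holds for the forms $-dp_0,dp_1,dp_2,dp_3$. Let $\Gamma$ be the irreducible component of the quartic which contains $\Gamma_1$. The function $dP/dp=\omega_1''(p)$ is rational on $\Gamma$, and hence so is $p$. Being nonconstant, $p$ has a pole on the normalization of $\Gamma$. By analytic continuation and (\ref{gro}), $Q=\lambda_1'(p)$ has a pole of order at least $n-1\geq5$ there. But a coordinate function on a plane curve of degree at most four has at most four poles, counted with multiplicity. This contradiction proves the claim.

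The leading part $h_0p_0^3-h_1p_1^3-h_2p_2^3-h_3p_3^3$ of (\ref{cub}) therefore splits into linear factors too. On the zero plane of one such factor, $p_0,\ldots,p_3$ are binary linear forms which span a two-dimensional space. Cubes of at most four pairwise nonproportional nonzero binary linear forms are linearly independent. Since all $h_i\neq0$, our forms must fall into two proportional pairs. Then $p_0=p_1+p_2+p_3$ shows that the factor is proportional to $p_{12}$, $p_{13}$ or $p_{23}$. The leading part contains every monomial $p_i^2p_j$, $1\leq i\neq j\leq3$, with the coefficient $3h_0$, so it equals $3h_0p_{12}p_{13}p_{23}$.

It follows that (\ref{cub}) is a translate of this product, i.e.\ it equals
\[
h_0(p_0-c_0)^3-h_0\sum_{i=1}^3(p_i-c_i)^3,\qquad c_0=c_1+c_2+c_3,
\]
for some constants $c_i$. The differences $\chi_i(p)=\omega_i(p)-h_0(p-c_i)^3$ satisfy $\chi_0(p_1+p_2+p_3)=\chi_1(p_1)+\chi_2(p_2)+\chi_3(p_3)$. Hence they are affine, their slopes coincide, and their constant terms add up. This proves (\ref{bal}).

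\paragraph{Reduction.}
Under (\ref{bal}), the system splits into independent subsystems, one for each value $(h,\nu)$ of the pair $(h_j,\nu_j)$. It suffices to treat one of them, because setting the other fields to zero in $K$ gives a nondegenerate symmetry of that subsystem. The transformation
\begin{equation}
u^j=\sqrt{h}\,\tilde u^j\exp(\sigma_j\tilde x+\mu_jt),\qquad \tilde x=x+\nu t,\qquad \tilde t=ht
\label{tra}
\end{equation}
brings it, after the tildes are dropped, to the form
\begin{equation}
u_t=u_{xxx}+3\{u,u,u_x\}+G(u,u,u).
\label{red}
\end{equation}
The scalings $u^j\mapsto u^j\exp(\theta\sigma_j+\theta'\mu_j)$ preserve the system. Hence the monomials of $K$ which are equivariant under them form a symmetry by themselves. They include the whole linear part, since $\Omega$ preserves the blocks, and they acquire no explicit $x,t$ under (\ref{tra}). Thus (\ref{red}) has a nondegenerate symmetry of order $n$, and in the rest of this section $\omega,\Omega,F,K$ refer to (\ref{red}).

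\paragraph{Six waves.}
Now $\omega(p)=p^3$, and the symbol of the nonlinearity is
\[
F=3p_{13}\{y_1,y_2,y_3\}+3p_{23}\{y_2,y_1,y_3\}+3p_{12}\{y_1,y_3,y_2\}+6G(y_1,y_2,y_3).
\]
Put $Y=F/(3p_{12}p_{13}p_{23})$ and $A=F\circ Y$. Then $\Delta_\omega Y=F$, and (\ref{hom}) gives $\Delta_\Omega Y=K_3$ and
\begin{equation}
\Delta_\Omega A=(\Delta_\omega K_3)\circ Y+F\circ K_3=\Delta_\omega(K_3\circ Y-K_5).
\label{amp}
\end{equation}

Consider the hypersurface $\Sigma'$ given by $p_0^3=p_1^3+\ldots+p_5^3$ near the point
\begin{equation}
(p_1,\ldots,p_5)=(\zeta,-\zeta,\eta,-\eta,p),
\label{pnt}
\end{equation}
where $\zeta^2,\eta^2,p^2$ are distinct and nonzero. It is smooth there, with local coordinates $p_1,p_2,p_3,p_5$. Suppose that $\det\Delta_\Omega$ vanishes on an open part of it. Differentiating $\lambda_0(p_0)=\lambda_1(p_1)+\ldots+\lambda_5(p_5)$, we obtain $\lambda_i'(p_i)=\xi_1p_i^2+\xi_0$ for all $i$, as in (\ref{col}). The equations with $i=2,3$ express $\xi_0,\xi_1$ through $p_2,p_3$. Varying $p_1$, we find that $\lambda_1$ is a polynomial of degree at most three, which contradicts (\ref{gro}). Therefore (\ref{amp}) implies that $A=0$ on $\Sigma'$ near (\ref{pnt}), wherever $p_{12}p_{34}\neq0$.

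To evaluate this condition, introduce the operators
\begin{gather*}
r_\zeta(p;y,z)=\frac{M_\zeta(y,z)}{p-\zeta}+\frac{M_{-\zeta}(z,y)}{p+\zeta},\\
\rho(p)=r_\zeta(p;y_1,y_2),\qquad \tilde\rho(p)=r_\eta(p;y_3,y_4).
\end{gather*}
At $p_1=-p_2=\zeta$, the above formulae for $F$ and $Y$ become
\begin{equation}
F=3(p_3^2-\zeta^2)\rho(p_3)y_3,\qquad p_{12}Y=\rho(p_3)y_3 .
\label{val}
\end{equation}
The tangent space of $\Sigma'$ at (\ref{pnt}) is $(p^2-\zeta^2)dp_{12}+(p^2-\eta^2)dp_{34}=0$. Hence there is a curve in $\Sigma'$ through this point along which
\[
p_{12}=(\eta^2-p^2)\varepsilon+O(\varepsilon^2),\qquad p_{34}=(p^2-\zeta^2)\varepsilon+O(\varepsilon^2).
\]
Six of the ten terms of $A$ can be singular at $\varepsilon=0$: the three whose triple contains $1,2$, and the three whose triple contains $3,4$. By (\ref{val}), their contributions to $\lim\varepsilon A$ are respectively $-3$ times the left side and $3$ times the right side, applied to $y_5$, of the equality
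\begin{equation}
\begin{split}
&\tilde\rho(p)\rho(p)+r_\eta(p;\rho(\eta)y_3,y_4)+r_\eta(p;y_3,\rho(-\eta)y_4)\\
&\qquad=\rho(p)\tilde\rho(p)+r_\zeta(p;\tilde\rho(\zeta)y_1,y_2)+r_\zeta(p;y_1,\tilde\rho(-\zeta)y_2).
\end{split}
\label{ybe}
\end{equation}
This equality, which has the form of the classical Yang--Baxter equation, must therefore hold identically in $\zeta,\eta,p$. Its residue at $p=\eta$ is
\[
[\rho(\eta),M_\eta(y_3,y_4)]=M_\eta(\rho(\eta)y_3,y_4)+M_\eta(y_3,\rho(-\eta)y_4).
\]
At $\eta=\zeta$, the residues of $\rho(\eta)$ and $\rho(-\eta)$ are $M_\zeta(y_1,y_2)$ and $-M_{-\zeta}(y_2,y_1)$. Taking this second residue, we obtain (\ref{jor}). The necessity is proved.

The six-wave argument used only $n\geq4$. Thus, once (\ref{bal}) holds, a nondegenerate symmetry of any order $n\geq4$ implies (\ref{jor}).

\section{Lax pair and hierarchy\label{laxhi}}

Assume (\ref{bal}) and (\ref{jor}), and consider the reduced system (\ref{red}). We use a variant of the Tits--Kantor--Koecher construction in which the parameter $\zeta$ of the Jordan pair is also the spectral parameter.

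Let $\mathfrak m=V((\zeta^{-1}))$, and let a check denote the substitution $\zeta\to-\zeta$. For $y,z\in\mathfrak m$, define
\begin{equation}
[y,z]=M_\zeta(z,\check y)-M_\zeta(y,\check z).
\label{bra}
\end{equation}
For $y,z\in V$, put
\[
R(y,z)=L(y,z)-L(z,y),\qquad S(y,z)=\zeta L(y,z)+\zeta L(z,y)+2G(y,z).
\]
Since $G$ is symmetric, we have
\begin{equation}
[\zeta^iy,\zeta^jz]=
\begin{cases}
(-1)^i\zeta^{i+j}R(z,y), & i+j\text{ even},\\
(-1)^i\zeta^{i+j-1}S(y,z), & i+j\text{ odd}.
\end{cases}
\label{mon}
\end{equation}
Let $\mathfrak d$ be the span over $\mathbb C((\zeta^{-2}))$ of the operators $R(y,z)$, $S(y,z)$ and $\zeta I$, where $I$ is the identity. On $\mathfrak g=\mathfrak d\oplus\mathfrak m$, we supplement (\ref{bra}) by the usual commutator on $\mathfrak d$ and by $[D,y]=Dy$.

This makes $\mathfrak g$ a Lie algebra. Indeed, every $D\in\mathfrak d$ satisfies
\[
[D,M_\zeta(y,z)]=M_\zeta(Dy,z)+M_\zeta(y,\check Dz).
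\]
This is evident for $\zeta I$, and it follows from (\ref{jor}) for the operators (\ref{bra}). Hence $[D,[y,z]]=[Dy,z]+[y,Dz]$, and in particular $[\mathfrak d,\mathfrak d]\subset\mathfrak d$. The Jacobi identity for three elements of $\mathfrak m$ follows from $M_\zeta(y,z)w=M_\zeta(w,z)y$, and its remaining cases hold automatically.

Each generator of $\mathfrak d$, multiplied by $\zeta^{2i}$, involves only the powers $\zeta^{2i}$ and $\zeta^{2i+1}$. Therefore $\mathfrak g=\mathfrak g_+\oplus\mathfrak g_-$, where $\mathfrak g_+$ consists of the elements polynomial in $\zeta$, and $\mathfrak g_-$ of those with negative powers only. By (\ref{mon}), both are subalgebras.

The Lax pair is $U=\zeta I+u$, $W=D+w$, where
\begin{equation}
\begin{aligned}
D&=\zeta^3I+\zeta L(u,u)+G(u,u)+R(u_x,u),\\
w&=\zeta^2u+\zeta u_x+u_{xx}+\{u,u,u\}.
\end{aligned}
\label{lax}
\end{equation}
The $\zeta$-independent part of (\ref{jor}) with all $y_i=u$ gives $R(\{u,u,u\},u)=0$. Using this and (\ref{mon}), we find
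\begin{equation}
\begin{gathered}
D_x=S(u,u_x)+R(u_{xx},u)=[u,w],\\
w_x-\zeta w+Du=u_{xxx}+3\{u,u,u_x\}+G(u,u,u).
\end{gathered}
\label{chk}
\end{equation}
Thus the equation $U_t-W_x+[U,W]=0$ is exactly (\ref{red}). To obtain matrices, let $U$ and $W$ act by $\ad$ on $\mathfrak g_+$, which is a free $\mathbb C[\zeta^2]$-module of finite rank. The matrix equation is still equivalent to (\ref{red}), because $[\zeta I,y]=\zeta y$ for $y\in\mathfrak m$.

We construct the symmetries by the dressing argument of Drinfeld and Sokolov \cite{DS}. There is a unique series $\phi=\sum_{i\geq1}\phi_i\zeta^{-i}$, whose coefficients are $V$-valued differential polynomials, such that
\[
e^{\ad\phi}(\partial_x-U)=\partial_x-\zeta I-H,\qquad H\in\mathfrak d\cap\mathfrak g_- .
\]
Indeed, the $\mathfrak m$-part of this equation is $\zeta\phi=u+\phi_x+\ldots$, where the omitted terms are nonlinear, and its coefficient of $\zeta^{-i}$ expresses $\phi_{i+1}$ through $u,\phi_1,\ldots,\phi_i$. The linear part of $\phi_{i+1}$ is $\partial_x^iu$.

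For odd $n>0$, write
\[
\mathcal W_n=e^{-\ad\phi}(\zeta^nI)=W_n+N_n,\qquad W_n\in\mathfrak g_+,\quad N_n\in\mathfrak g_- .
\]
Since $\zeta^nI$ commutes with $\mathfrak d$, we have $\partial_x\mathcal W_n=[U,\mathcal W_n]$, i.e.
\[
\partial_xW_n-[U,W_n]=[U,N_n]-\partial_xN_n .
\]
The left side is polynomial in $\zeta$. The polynomial part of the right side is a $\zeta$-independent vector, namely the coefficient of $\zeta^{-1}$ in the $\mathfrak m$-part of $N_n$. Hence $\partial_nu=\partial_xW_n-[U,W_n]$ defines a polynomial flow, and its linear part is $\partial_x^nu$.

The third flow is (\ref{red}). To see this, write $\mathcal W_3=\sum(D_i+w_i)\zeta^i$. The equation $\partial_x\mathcal W_3=[U,\mathcal W_3]$ gives $w_{i-1}=\partial_xw_i+D_iu$ and expresses $\partial_xD_i$ through $w_i,w_{i+1}$. Together with $\mathcal W_3|_{u=0}=\zeta^3I$, this determines the coefficients successively, and (\ref{chk}) shows that $W_3=W$.

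It remains to prove that the flows commute. Write $e^{\ad\phi}(\partial_m-W_m)=\partial_m-Z_m$. The definition of the $m$th flow becomes
\begin{equation}
\partial_mH-\partial_xZ_m+[\zeta I+H,Z_m]=0 .
\label{dre}
\end{equation}
The $\mathfrak m$-part $z$ of $Z_m$ satisfies $z_x=\zeta z+Hz$, and the highest power of $\zeta$ shows that $z=0$. So $Z_m$ commutes with $\zeta^nI$, whence $\partial_m\mathcal W_n=[W_m,\mathcal W_n]$. With the subscript $+$ denoting the projection onto $\mathfrak g_+$, we obtain
\[
\partial_mW_n-\partial_nW_m+[W_n,W_m]=\bigl([\mathcal W_m,\mathcal W_n]-[N_m,N_n]\bigr)_+=0 .
\]
Applying $\partial_x-\ad U$ to the left side gives $[\partial_m,\partial_n]u=0$.

All these flows are composed of the product $\{\cdot,\cdot,\cdot\}$ and the map $G$. They are therefore equivariant under the scalings considered after (\ref{red}), and (\ref{tra}) takes them to symmetries of (\ref{sys}) free of explicit $x,t$. Theorem \ref{main} is proved.

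Two further facts involve the symmetric form $T(y,z)=\tr(L(y,z)+L(z,y))$. First, the trace of (\ref{dre}) shows that $\tr H$ generates conserved densities. To second order in $u$ we have $H=\frac12[\phi,u]$, so the coefficient of $\zeta^{-2i-1}$ in $\tr H$ begins with $-\frac12T(u,\partial_x^{2i}u)$. If $T\neq0$, we thus get infinitely many independent conservation laws.

Second, \emph{$G$ takes values in the kernel of $T$}. Put $y_1=y_2=y$ and $y_3=y_4=z$ in (\ref{jor}), and take the trace of the coefficient of $\zeta^{-1}$. The result is $T(G(y,y,z),z)=0$. The form $T(G(y_1,y_2,y_3),y_4)$ is then symmetric in its first three arguments and skew in its last two, so it vanishes. In particular, if $T$ is nondegenerate, the terms without derivatives are forced to be $C(u)=-3\{u,u,\sigma u\}$.

Integrable cases with $G\neq0$ do exist. If the triple product is zero, (\ref{jor}) says precisely that every operator $G(y,z)$ is a derivation of $G$. This is a commutative analogue of Filippov's identity \cite{Fil}, and his four-dimensional algebra suggests the system
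\begin{equation}
\psi^j_t=\psi^j_{xxx}+\sum_{k,l,m=1}^4\varepsilon_{jklm}\psi^k\psi^l\psi^m,\qquad j=1,\ldots,4,
\label{gra}
\end{equation}
where $\varepsilon_{jklm}$ is the Levi-Civita symbol and the $\psi^j$ are odd elements of a finite-dimensional Grassmann algebra. Here $G$ is totally symmetric. The operator $G(y,z)$ is a skew-symmetric $4\times4$ matrix with even entries, so it annihilates the tensor $\varepsilon_{jklm}$ and is a derivation of $G$. Thus (\ref{gra}), which is triangular when written in commuting components, has the Lax pair (\ref{lax}) and an infinite hierarchy.

\section{Incoherent coupling\label{incoh}}

Let us apply Theorem \ref{main} to $N\geq2$ complex fields governed by
\begin{equation}
\begin{split}
q_{j,t}={}&h_jq_{j,xxx}+\mathrm is_jq_{j,xx}+v_jq_{j,x}+a_j|q_j|^2q_{j,x}+b_jq_j^2\bar q_{j,x}+\mathrm if_j|q_j|^2q_j\\
&+\sum_{k\neq j}\bigl(c_{jk}|q_k|^2q_{j,x}+d_{jk}q_j\bar q_kq_{k,x}+e_{jk}q_jq_k\bar q_{k,x}+\mathrm ig_{jk}|q_k|^2q_j\bigr),
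\end{split}
\label{inc}
\end{equation}
with arbitrary real coefficients and $h_j\neq0$. We assume only that the fields cannot be divided into two mutually independent groups.

\begin{theorem}\label{list}
The system (\ref{inc}) has a nondegenerate symmetry of some order $n\geq6$ if and only if $h_j=h$ and $v_j+s_j^2/(3h)$ do not depend on $j$,
\begin{equation}
f_j=\frac{(a_j-b_j)s_j}{3h},\qquad g_{jk}=\frac{c_{jk}s_j+(d_{jk}-e_{jk})s_k}{3h},
\label{ker}
\end{equation}
and, after renumbering the fields and conjugating some of them, one of the following four cases takes place, with $\epsilon_k\in\mathbb R$ and $\theta_k=\pm1$:
\begin{gather}
a_k=2\epsilon_k,\quad c_{jk}=d_{jk}=\epsilon_k,\quad b_k=e_{jk}=0;\label{ca1}\\
a_k=3\epsilon_k,\quad c_{jk}=2\epsilon_k,\quad b_k=d_{jk}=e_{jk}=\epsilon_k;\label{ca2}\\
a_k=c_{jk}=2\epsilon_k,\quad b_k=0,\quad d_{jk}=e_{jk}=(1-\theta_j\theta_k)\epsilon_k;\label{ca3}\\
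a_1=2\epsilon_1,\quad (c_{j1},d_{j1},e_{j1})\in\epsilon_1\bigl\{(1,1,0),(2,0,0),(2,2,2)\bigr\}.\label{ca4}
\end{gather}
In (\ref{ca4}), the triple is chosen separately for each $j\geq2$, and all the other coefficients $a,b,c,d,e$ are zero.
\end{theorem}

To prove this, write $u=\sum(q_jE_j+\bar q_j\bar E_j)$ in a basis of $V=\mathbb C^{2N}$. For $q_j$ we have $\sigma_j=-\mathrm is_j/(3h_j)$ and $\nu_j=v_j+s_j^2/(3h_j)$. For $\bar q_j$, the values of $h,\nu$ are the same and those of $\sigma,\mu$ are opposite. Hence (\ref{bal}) means exactly that $h_j$ and $\nu_j$ do not depend on $j$.

The map $G(u,u,u)$ has the form of the $f,g$ terms of (\ref{inc}), with coefficients $\tilde f_j,\tilde g_{jk}$ equal to the left sides of (\ref{ker}) minus the right sides. Consider the coefficient of $\zeta^{-2}$ in (\ref{jor}). With all $y_i=y$, it gives $G(G(y,y,y),y)=0$. With $(y_1,\ldots,y_4)=(y,z,y,y)$, applied to $y$, it then gives $G(y,y)^2z=0$. For $y=E_k+\bar E_k$, the operator $3G(y,y)$ has the eigenvalues $\pm\mathrm i\sqrt3\tilde f_k$ and $\pm\mathrm i\tilde g_{jk}$. Therefore (\ref{ker}) holds and $G=0$.

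What remains of (\ref{jor}) is the Jordan triple identity
\begin{equation}
\begin{split}
&\{y_1,y_2,\{y_3,y_4,y_5\}\}-\{y_3,y_4,\{y_1,y_2,y_5\}\}\\
&\qquad=\{\{y_1,y_2,y_3\},y_4,y_5\}-\{y_3,\{y_2,y_1,y_4\},y_5\}.
\end{split}
\label{jts}
\end{equation}
It is homogeneous, so we absorb the factor $3$ into the product. Put
\[
2\epsilon_k=a_k-b_k,\quad c_{jk}=\alpha_{jk}+\beta_{jk},\quad d_{jk}=\alpha_{jk}+\gamma_{jk},\quad e_{jk}=\beta_{jk}+\gamma_{jk}.
\]
Up to overall conjugation and exchange of the outer arguments, the only products of basis vectors which can be nonzero are
\begin{gather*}
\{E_k,\bar E_k,E_k\}=2\epsilon_kE_k,\qquad \{E_k,E_k,\bar E_k\}=b_kE_k,\\
\{E_k,\bar E_k,E_j\}=\alpha_{jk}E_j,\quad \{\bar E_k,E_k,E_j\}=\beta_{jk}E_j,\quad \{E_k,E_j,\bar E_k\}=\gamma_{jk}E_j,
\end{gather*}
where $j\neq k$. Substitution into (\ref{jts}) gives the relations of Table \ref{tab}. Conjugation of one field $q_m$ interchanges $\alpha$ and $\beta$ for all index pairs containing $m$, and we use each relation together with its conjugated versions.

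\begin{table}[tbp]\centering
\begin{tabular}{|c|c|c|}\hline
\# & $y_1,\ldots,y_5$ & relation\\\hline
1 & $E_k,E_k,\bar E_k,\bar E_k,E_k$ & $b_k(b_k-\epsilon_k)=0$\\
2 & $E_j,\bar E_k,E_k,\bar E_k,E_k$ & $\alpha_{jk}(\alpha_{jk}-\epsilon_k)=0$\\
3 & $E_j,\bar E_k,\bar E_k,E_k,E_k$ & $\gamma_{jk}^2=\alpha_{jk}(\beta_{jk}-b_k)$\\
4 & $E_j,\bar E_k,E_k,\bar E_j,E_j$ & $\alpha_{jk}(\alpha_{kj}-\epsilon_j)=0$\\
5 & $E_j,\bar E_k,E_k,\bar E_j,\bar E_j$ & $\gamma_{jk}\gamma_{kj}=\alpha_{kj}\beta_{jk}-\alpha_{jk}b_j$\\
6 & $E_j,\bar E_k,E_l,\bar E_l,E_k$ & $\alpha_{jk}(\alpha_{jl}-\alpha_{kl})=0$\\
7 & $E_j,\bar E_k,E_l,E_k,\bar E_l$ & $\alpha_{jk}\gamma_{kl}+\gamma_{jk}\gamma_{jl}=0$\\\hline
\end{tabular}
\caption{Consequences of (\ref{jts}) for distinct $j,k,l$.\label{tab}}
\end{table}

By \#1 and \#2, each of $b_k,\alpha_{jk},\beta_{jk}$ is $0$ or $\epsilon_k$. Say that $k$ \emph{acts on} $j$ if $(\alpha_{jk},\beta_{jk})\neq(0,0)$. If it does not, \#3 gives $\gamma_{jk}=0$, and $q_k$ is absent from the $j$th equation. Since the system is coupled, some $\epsilon_k$ is nonzero, say $\epsilon_1$. Let $J$ consist of $1$ and all the indices on which $1$ acts. Conjugating fields if necessary, we make $\alpha_{j1}=\epsilon_1$ for all $j\in J\setminus\{1\}$. For such $j$, \#6 gives
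\begin{equation}
\alpha_{jl}=\alpha_{1l},\qquad \beta_{jl}=\beta_{1l},\qquad l\neq1,j.
\label{row}
\end{equation}

If some $l\notin J$ acted on an element of $J$, it would act on $1$ by (\ref{row}), and then $1$ would act on $l$ by \#4. If some $k\in J\setminus\{1\}$ acted on $j\notin J$, then \#6 with $l=1$ would make $1$ act on $j$. Both are impossible. Since the system does not split, $J$ contains all the indices.

Write $\beta_{j1}=\delta_j\epsilon_1$ with $\delta_j\in\{0,1\}$ for $j\geq2$. Then \#4 gives $\alpha_{1j}=\epsilon_j$ and $\beta_{1j}=\delta_j\epsilon_j$. By (\ref{row}), $\alpha_{jk}=\epsilon_k$ for all $j\neq k$.

If $b_1=\epsilon_2=\ldots=\epsilon_N=0$, then \#3 gives $\gamma_{j1}=\pm\delta_j\epsilon_1$, and we have the case (\ref{ca4}). Otherwise all the $\delta_j$ have a common value $\delta$. Indeed, if $b_1\neq0$, then \#3 and its conjugate give $\beta_{j1}=\alpha_{j1}$, so that $\delta=1$. If $\epsilon_k\neq0$ for some $k\geq2$, then \#6 gives $\beta_{j1}=\beta_{k1}$.

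Thus $\beta_{jk}=\delta\epsilon_k$ for all $j\neq k$. The left side of \#5 is symmetric in $j,k$, so $\epsilon_kb_j=\epsilon_jb_k$. Hence $b_k=\kappa\epsilon_k$ with $\kappa\in\{0,1\}$ and $\kappa\leq\delta$, and \#3 becomes $\gamma_{jk}^2=(\delta-\kappa)\epsilon_k^2$. The values $(\delta,\kappa)=(0,0)$ and $(1,1)$ give (\ref{ca1}) and (\ref{ca2}). For $(\delta,\kappa)=(1,0)$, put $\theta_1=1$ and $\gamma_{j1}=-\theta_j\epsilon_1$. Then \#5 gives $\gamma_{1j}=-\theta_j\epsilon_j$, and \#7 with $k=1$ gives $\gamma_{jl}=-\theta_j\theta_l\epsilon_l$. This is the case (\ref{ca3}).

For the converse, we must check (\ref{jts}) in the four cases. Let $\langle\cdot,\cdot\rangle$ be the symmetric bilinear form with $\langle E_k,\bar E_k\rangle=\epsilon_k$ and all other pairings zero. Let $y^+$ and $y^-$ be the unbarred and barred parts of $y$, and let $\Theta$ multiply $E_k$ and $\bar E_k$ by $\theta_k$. In the cases (\ref{ca1}), (\ref{ca2}) and (\ref{ca3}), the product $\{y,z,w\}$ equals, respectively,
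\begin{gather*}
\sum_\pm\bigl(\langle y^\pm,z\rangle w^\pm+\langle w^\pm,z\rangle y^\pm\bigr),\qquad
\langle y,z\rangle w+\langle w,z\rangle y,\\
\langle y,z\rangle w+\langle w,z\rangle y-\langle y,\Theta w\rangle\Theta z .
\end{gather*}
These are the standard Jordan triple systems of row vectors and of a quadratic form \cite{Loos}; zero values of $\epsilon_k$ are covered by continuity. In the case (\ref{ca4}), every term of (\ref{jts}) vanishes if at least two of the five basis vectors have indices greater than $1$. So it suffices to consider $N=2$, where (\ref{ca4}) is (\ref{ca1}) or (\ref{ca3}) with $\epsilon_2=0$. Theorem \ref{list} is proved.

\section{Conclusion\label{concl}}

The bound $n\geq6$ in Theorem \ref{main} is sharp, as the following example in the spirit of Bakirov's system \cite{BSW} shows. The two flows
\[
\begin{aligned}
q_t&=q_{xxx}, & r_t&=r_{xxx}+6r+q^3,\\
q_\tau&=q_{xxxxx}-5q_{xx},\quad & r_\tau&=r_{xxxxx}+5r_{xx}+5q^2q_{xx}+5qq_x^2
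\end{aligned}
\]
commute. Indeed, put $\Pi=p_{12}p_{13}p_{23}$ and $\Xi=p_0^2+p_1^2+p_2^2+p_3^2$. The only condition to be checked is the first one in (\ref{hom}), where $F=6$, $K_3=5\Xi$, $\Delta_\omega=3\Pi+6$ and $\Delta_\Omega=\frac52\Pi\Xi+5\Xi$. The first flow violates (\ref{bal}), so it has a nondegenerate symmetry of order five and none of higher order.

For two symmetrically coupled fields, the singularity analysis begun in \cite{ST1} was completed in \cite{ST2}, where five cases with $h\neq0$ passed the Painlev\'{e} test. Theorem \ref{list} gives exactly these five: (\ref{ca1}), its version with one field conjugated, (\ref{ca2}), and (\ref{ca3}) with $\theta_1\theta_2=\pm1$. The families (\ref{ca1}), (\ref{ca2}), and (\ref{ca3}) with equal signs are the known vector forms of the systems in \cite{TP}, \cite{PSM} and \cite{IH}. The family (\ref{ca3}) with both signs is the multi-field system of \cite{ST1}, up to the sizes of its two groups and the values of $\epsilon_k$. The family (\ref{ca4}) is a Hirota equation which drives linear equations. What Theorem \ref{list} adds is that this list is complete for every $N$, with no symmetry of the coefficients assumed.

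Multi-component mKdV equations were associated with Hermitian symmetric spaces by Athorne and Fordy \cite{AF} and with Jordan triple systems by Svinolupov \cite{Svi}. Shestakov and Sokolov \cite{ShS} proved the converse for the homogeneous system, i.e.\ (\ref{red}) with $G=0$, assuming a symmetry of the form $u_\tau=u_{xxxxx}+\ldots$. Theorem \ref{main} and the remark ending Section \ref{resan} remove the restrictions of equal dispersions, homogeneity, fixed order and scalar leading coefficient. We have not found the condition (\ref{jor}) with $G\neq0$, or the corresponding Lax pair, in the literature.

Among recent results, Mikhailov, Novikov and Wang \cite{MNW} obtained integrability conditions, with symmetries of arbitrary order, for homogeneous polynomial systems of odd order. They allow quadratic terms, but only two components. Masaki \cite{Mas} classified two coupled second-order cubic equations by their conservation laws. The use of web geometry for four-wave resonances is due to Balk and Ferapontov \cite{BF}.

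Our criterion concerns local symmetries of systems whose linear part is diagonal and has all $h_j\neq0$. It remains to be seen whether the Painlev\'{e} test selects the same systems for every $N$, and what happens when some of the $h_j$ vanish.

\end{document}
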